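\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hin}{H_{\rm in}}
\newcommand{\Hout}{H_{\rm out}}
\title{The exact phase diagram of an open traffic cellular automaton with a mixture of vehicle lengths and speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymmetric exclusion model with open boundaries and parallel dynamics is studied analytically for a mixture of vehicles that may differ in length, in hopping probability and in the way they enter and leave the road. We prove that the current on a long chain is the smaller of an entry capacity and an exit capacity. We determine the bulk density in the low density, high density and maximal current phases, and show that the first order line can end only where the current is maximal. The capacities are found in closed form in three cases. In the first case hopping is deterministic. The density jump is then $(1-\alpha)/(1+\bar l\alpha)$ for every exit rule, where $\alpha$ is the injection probability and $\bar l$ the mean length. Hence the end point reported by Ez-Zahraouy, Jetto and Benyoussef for cars and trucks does not exist. In the second case vehicles of different lengths share an arbitrary hopping probability. In the third, lengths and hopping probabilities are both random; the first order line is exactly $\alpha=\beta$, and the platoon transition is located exactly.
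\end{abstract}

\noindent PACS numbers: 05.60.-k, 05.70.Ln, 02.50.Ey, 45.70.Vn

\section{Introduction}

Real traffic is made of unequal vehicles. On a single lane a long or slow vehicle delays those behind it, and one would like to know how the composition of the traffic affects the capacity of a road and the onset of jams. Cellular automata \cite{NS} give a simple setting for this question. The most elementary one is the totally asymmetric exclusion process (TASEP), in which a vehicle advances by one site when the site ahead is empty. With open ends it has phase transitions induced by the boundaries \cite{Krug}.

For identical vehicles of unit length the open chain is solved. This was done for sequential dynamics in \cite{DEHP,SD}, for deterministic parallel dynamics in \cite{TE}, and for stochastic parallel dynamics in \cite{ERS,GN}. The phase diagrams obey the extremal current principle \cite{Krug,PS}, which has been proved for a class of attractive systems of identical particles \cite{Bah}. For particles of one common length $l>1$, the phase diagram was obtained from mean field and extremal current arguments \cite{MGP,LC,SZL}.

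Mixtures are well understood on a ring or an infinite line, whether the lengths vary \cite{AB} or the hopping rates do \cite{BFL,KF,Evans,SK}. For open chains much less is known, and the review \cite{BE} lists the case of random hopping rates without overtaking as unsolved. Simulations \cite{Beng} and an approximate theory \cite{Lou} place its first order line away from $\alpha=\beta$. More recent work on open chains with several types of vehicle also relies on approximations \cite{Bon,YT}. Ez-Zahraouy, Jetto and Benyoussef \cite{EJB} simulated a mixture of lengths $1$ and $2$ with deterministic parallel dynamics. They concluded that the first order line stops at an end point, beyond which the density varies continuously.

The aim of this paper is to derive the phase diagram of the open chain, with proofs, for any mixture of bounded lengths and of hopping probabilities bounded away from zero. We use three known tools: the representation of the dynamics by waiting times \cite{Muth,KT}, the reversal of a production line \cite{Muth}, and Emrah's limit theorem for last passage percolation \cite{Emrah}, which extends \cite{SK}. No simulation is used. The model is defined in Section 2. Section 3 states the results, compares them with earlier work and gives the proofs. We conclude in Section 4.

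\section{Model}

\subsection{Vehicles}

Vehicles $k=1,2,\dots$ queue in front of a chain of $N$ sites and never overtake. The \emph{type} of a vehicle consists of a length $l\in\{1,\dots,L\}$, a hopping probability $q$, entry probabilities $a=(a_1,\dots,a_l)$ and exit probabilities $b=(b_1,\dots,b_l)$. The types are independent and identically distributed. Their law is arbitrary, except that all the probabilities are at least some $\delta>0$, and $a_1<1$ with positive probability. We take $N>2L$ and write $\bar l=\E\,l$ and $c=\operatorname{ess\,inf}q$.

A vehicle crosses the chain in $N+l$ moves. Move $i$ brings its front to position $i$, and the vehicle then covers those of the sites $i-l+1,\dots,i$ that belong to the chain. At each time step the vehicles on the chain and the first vehicle of the queue attempt their next moves simultaneously. Move $i$ is permitted if $i>N$, or if site $i$ is empty at the start of the step. A permitted move is made with probability
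\[
a_i\ \ (i\le l),\qquad q\ \ (l<i\le N),\qquad b_{N+l+1-i}\ \ (i>N).
\]
We call these entry, bulk and exit moves. Note that $b_1$ belongs to the last move.

\subsection{Open boundaries}

Two boundary rules will be singled out.
\begin{itemize}
\item \emph{Single wait}: $a=(\alpha,q,\dots,q)$ at the entry, or $b=(\beta,q,\dots,q)$ at the exit. Only the first, or the last, move is special.
\item \emph{Gate}: $a=(\alpha,\dots,\alpha)$, or $b=(\beta,\dots,\beta)$. Each cell of the vehicle passes the boundary with the same probability.
\end{itemize}
For $l=1$ both are the usual rule of the open TASEP.

The one-entry model of \cite{EJB} has $q\equiv1$, $l\in\{1,2\}$ and a single wait at the entry. That paper does not specify how a truck leaves, so we keep $b$ arbitrary. For $q\equiv1$ this also covers the removal of a whole vehicle, with probability $\beta$, when its front is at site $N$. Indeed, the vehicles behind it then move exactly as they do for $b=(1,\dots,1,\beta)$.

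\subsection{Current and density}

The current $J_N$ is the long-time number of vehicles entering per step. The density $\rho_x$ is the long-time fraction of steps at which site $x$ is covered. Both limits are shown below to exist.

The results are expressed through the functions
\begin{equation}\label{h}
\varphi(s)=\E\,\frac{s-1}{qs-1},\qquad h(s)=\bar l\,s+\varphi(s)\qquad(s>1/c).
\end{equation}
At $s=1/c$ they are defined by their limits from the right, which may be infinite. For $s<1/c$ they are $+\infty$. Physically, $h(s)$ is the mean time between vehicles in a uniform stream that takes $s$ steps per site.

The function $\varphi$ is convex and nonincreasing. The function $h$ is strictly convex on $(1/c,\infty)$ unless $q\equiv1$, in which case $h(s)=\bar ls+1$ for $s\ge1$. Hence $h$ has a unique minimum point $s_*$, and we put $H_*=h(s_*)$. For $H\ge H_*$ define
\begin{equation}\label{pm}
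\{s:h(s)\le H\}=[s_-(H),s_+(H)],\qquad \rho_\pm(H)=\bar l\,s_\pm(H)/H .
\end{equation}
The densities $\rho_\pm$ are continuous in $H$. They have a common value $\rho_*$ at $H=H_*$, and $\rho_-<\rho_+$ for $H>H_*$.

\section{Results and proofs}

\subsection{The phase diagram}

To a boundary rule $a$ we attach a number $H[a]\ge H_*$, its inverse capacity. It is defined in (\ref{cap}) and depends only on the law of $(l,q,a)$. The same functional is used at both ends. Put
\[
\Hin=H[a],\qquad \Hout=H[b],\qquad H=\max(\Hin,\Hout).
\]

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] For every $N$, exchanging $a$ and $b$ leaves $J_N$ unchanged (provided that also $b_1<1$ with positive probability).
\item[(ii)] $J_N\to J=1/H$ as $N\to\infty$.
\item[(iii)] For $0\le u<u'\le1$, the average of $\rho_x$ over $uN<x\le u'N$ converges to
\[
\begin{array}{lll}
\rho_-(H)&\text{if }\Hin>\Hout&\text{(low density, LD)},\\
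\rho_+(H)&\text{if }\Hout>\Hin&\text{(high density, HD)},\\
\rho_*&\text{if }\Hin=\Hout=H_*&\text{(maximal current, MC)}.
\end{array}
\]
If $\Hin=\Hout>H_*$, its limit points lie in $[\rho_-(H),\rho_+(H)]$.
\item[(iv)] $H[a]$ is nonincreasing in the $a_i$, and $|H[a]-H[a']|\le\E\sum_{i\le l}|1/a_i-1/a_i'|$.
\end{enumerate}
\end{theorem}

By (iii) and (iv), the density jumps by $\rho_+(H)-\rho_-(H)$ at every common boundary point of the LD and HD phases. This jump is positive unless the current is maximal. So no mixture and no boundary rule produces an end point at a smaller current.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(a)] If $q\equiv1$, then for every rule $H[a]=1+\E\sum_{i\le l}1/a_i$.
\item[(b)] If all vehicles have the same $q<1$, then for the single wait
\[
H[a]=\frac1\alpha+\bar l\,\frac{1-\alpha}{q-\alpha}\quad\text{if}\quad\alpha<\alpha_1:=\frac{q}{1+\sqrt{\bar l(1-q)}},
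\]
and $H[a]=H_*=\big(1+\bar l+2\sqrt{\bar l(1-q)}\big)/q$ otherwise.
\item[(c)] For every joint law of $(l,q)$, the gate has
\[
H[a]=h(1/\alpha)=\frac{\bar l}{\alpha}+\E\,\frac{1-\alpha}{q-\alpha}\quad\text{if}\quad\alpha<\alpha_*:=1/s_*,
\]
and $H[a]=H_*$ otherwise.
\end{enumerate}
\end{theorem}

\subsection{Deterministic hopping}

Let $q\equiv1$, with a single wait at the entry. Let $t_b=\E\sum_{i\le l}1/b_i$ be the mean time needed for the exit moves. Then $\Hin=1/\alpha+\bar l$, $\Hout=1+t_b$, $s_-=1$ and $s_+=(H-1)/\bar l$. Therefore
\[
\text{LD: }\ J=\frac{\alpha}{1+\bar l\alpha},\ \ \rho=\bar lJ;\qquad\quad
\text{HD: }\ J=\frac1{1+t_b},\ \ \rho=1-J .
\]
The two phases meet on the line $1/\alpha+\bar l=1+t_b$, where the density jumps by
\begin{equation}\label{jump}
\Delta\rho=\frac{1-\alpha}{1+\bar l\alpha}.
\end{equation}
This does not depend on the exit rule, and it is positive for every $\alpha<1$.

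The end points reported in \cite{EJB} are $(\alpha,\beta)=(0.7,0.74)$ and $(0.5,0.57)$, for truck fractions $1/4$ and $1/2$. At these values of $\alpha$, equation (\ref{jump}) gives $\Delta\rho=0.16$ and $\Delta\rho=2/7$. The transition is thus still of first order there.

The position of the line does depend on the exit rule. A single wait gives $\alpha=\beta$. A gate gives
\[
\beta=\frac{\bar l\alpha}{1+(\bar l-1)\alpha},
\]
which is shifted towards $\alpha<\beta$, as observed in \cite{EJB}. At the two points above this formula gives $\beta\approx0.745$ and $\beta=0.6$.

\subsection{Stochastic hopping}

\subsubsection{Mixture of lengths}

Take a common $q<1$ and a single wait at both ends. The LD phase is $\alpha<\min(\beta,\alpha_1)$, the HD phase is $\beta<\min(\alpha,\alpha_1)$, and the MC phase is $\alpha,\beta\ge\alpha_1$. With $\mu=\min(\alpha,\beta,\alpha_1)$,
\[
J=\frac{\mu(q-\mu)}{q-\mu+\bar l\mu(1-\mu)},\qquad
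\rho_{\rm LD}=1-\frac J\alpha,\qquad
\rho_{\rm HD}=\frac{q+(\bar l-1)\beta}{q\beta}\,J,
\]
and $\rho_*=1-J/\alpha_1$. Here we used that the two roots of $h(s)=H$ satisfy $(qs_--1)(qs_+-1)=(1-q)/\bar l$. The length distribution enters only through its mean. For $\bar l=1$ we recover the phase diagram of \cite{ERS,GN}.

\subsubsection{Mixture of lengths and speeds}

Take any law of $(l,q)$ and a gate at both ends. The phases are as above, with $\alpha_*$ in place of $\alpha_1$, and
\[
J=\frac1{h\big(1/\min(\alpha,\beta,\alpha_*)\big)},\qquad
\rho_{\rm LD}=\bar lJs_-(1/J),\qquad
\rho_{\rm HD}=\frac{\bar lJ}{\beta},\qquad
\rho_*=\frac{\bar lJ}{\alpha_*}.
\]
The first order line is exactly $\alpha=\beta<\alpha_*$. For $l\equiv1$ this is the ordinary open TASEP with random hopping probabilities. The shift reported in \cite{Beng,Lou} therefore does not occur when $\alpha$ and $\beta$ are the same for all vehicles.

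If $h(1/c)<\infty$, then $s_-=1/c$ whenever $J\le1/h(1/c)$. In this part of the LD phase the mean speed is pinned at $c$, the speed of the slowest vehicles. This is the platoon regime, and its boundary is given by $h(1/\alpha)=h(1/c)$. For example, if $q$ has density proportional to $(q-c)^r$ on $[c,1]$ with $r>0$, then $h(1/c)=\bar l/c+1+1/r$.

\subsection{Proof of Theorem \ref{T1}}

Throughout, $C$ denotes constants that do not depend on $N$.

\subsubsection{Waiting times and paths}

A permitted move stays permitted until it is made. The number $w_k(i)$ of steps that vehicle $k$ then spends on move $i$ is geometric on $\{1,2,\dots\}$, and these variables are independent given the types. The type and the waiting times of vehicle $k$ form \emph{row} $k$. The rows are i.i.d., and we extend them to all $k\in\mathbb Z$.

Let $T_k(i)$ be the time at which vehicle $k$ completes move $i$. It vacates site $x$ at time $U_k(x)=T_k(x+l_k)$. Hence
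\begin{equation}\label{rec}
T_k(i)=w_k(i)+\max\{T_k(i-1),\,U_{k-1}(i)\},
\end{equation}
where the first entry of the maximum is absent for $i=1$ and the second for $i>N$. The empty chain corresponds to $U_0\equiv0$. It follows that
\begin{equation}\label{mono}
U_k(x)\le U_k(x+1)\le U_{k+1}(x).
\end{equation}

A \emph{path} from level $m$ to level $n$ is a sequence of sites $x_m,\dots,x_n$ with $x_{k-1}\le x_k+l_k$. Its weight is
\[
\sum_{k=m+1}^{n}\ \sum_{i=x_{k-1}}^{x_k+l_k}w_k(i).
\]
In one row a path can move right by any amount, stay in place, or move left by up to $l_k$ sites. Let $G_{m,n}(x,y)$ be the largest weight of a path with $x_m=x$ and $x_n=y$, or $-\infty$ if there is none. Put $\Gamma_{m,n}=\max_{x,y}G_{m,n}(x,y)$. Iterating (\ref{rec}) gives
\begin{equation}\label{var}
U_n(y)=\max_x\,[\,U_m(x)+G_{m,n}(x,y)\,].
\end{equation}

A path through $n$ rows collects at most $D=N+(L+1)n$ waiting times. Given the types, it is determined by its first site and by the number it collects in each row, so there are at most $N2^D$ paths. Each waiting time is stochastically smaller than a geometric variable with success probability $\delta$. Summing over paths gives $\E e^{\kappa\Gamma_{0,n}}\le e^{CD}$ for some $\kappa>0$, and so
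\begin{equation}\label{mom}
\E\,\Gamma_{0,n}^2\le C(n+N)^2 .
\end{equation}

\subsubsection{The stationary state}

The profile $V_k(x)=U_k(x)-U_k(1)$ is a Markov chain in $k$. By (\ref{mono}) and (\ref{var}), whatever the initial state,
\begin{equation}\label{tight}
V_k(N)\le U_k(N)-U_{k-N+1}(N)\le\Gamma_{k-N+1,k}\qquad(k\ge N).
\end{equation}
So there is an $r$ such that $V_N(N)\le r$ with probability at least $1/2$, from every initial state. The event $w_{N+1}(1)\ge r$ has positive probability. When both events occur, the next vehicle finds the chain empty, and $V_{N+1}$ depends on row $N+1$ alone. This is Doeblin's condition. Hence $V$ has a unique stationary law and obeys the ergodic theorem from every initial state.

From now on $U_0=V_0$ has this law and is independent of the rows $k\ge1$. By (\ref{mom}) and (\ref{tight}),
\begin{equation}\label{V2}
\E\,V_0(N)^2\le CN^2 .
\end{equation}
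Put $\tau(x)=\E V_0(x)$ and $H_N=\E[U_1(x)-U_0(x)]$. By stationarity $H_N$ does not depend on $x$. The ergodic theorem gives
\[
J_N=1/H_N,\qquad \rho_x=\E[T_1(x+l_1)-T_1(x)]/H_N .
\]
The sum of $T_1(x+l_1)-T_1(x)$ over $y<x\le y'$ telescopes to $\sum_{j=1}^{l_1}[T_1(y'+j)-T_1(y+j)]$. We have $U_0(y)\le T_1(y+j)\le U_1(y)$, and likewise at $y'$. Also, $l_1$ is independent of $U_0$. Therefore
\begin{equation}\label{dens}
\Big|\sum_{y<x\le y'}\rho_x-\frac{\bar l}{H_N}\,[\tau(y')-\tau(y)]\Big|\le L .
\end{equation}
The density is thus fixed by the slope of $\tau$.

By (\ref{mono}) and (\ref{var}), $U_n(N)-U_0(N)\le\Gamma_{0,n}\le U_n(N)-U_0(1)$. Taking means,
\begin{equation}\label{HG}
nH_N\le\E\,\Gamma_{0,n}\le nH_N+\tau(N).
\end{equation}
With $n=N$ this gives $H_N\le C$. Then (\ref{mono}) gives
\begin{equation}\label{lip}
0\le\tau(x+1)-\tau(x)\le H_N\le C .
\end{equation}

\subsubsection{Reversal and capacities}

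Reverse the order of the rows, and replace site $x$ by $N+1-x$ and move $i$ by $N+l_k+1-i$. This maps paths to paths of the same weight. It exchanges $a$ with $b$ and preserves the i.i.d.\ law of the rows. By (\ref{HG}), $H_N=\lim_n\E\Gamma_{0,n}/n$ is unchanged, which proves (i). This is Muth's reversal argument \cite{Muth}, adapted to unequal lengths.

We need three auxiliary versions of $G$:
\begin{itemize}
\item $G^0$, with sites in $\mathbb Z$ and only bulk moves;
\item $G^{\rm in}$, with sites $x\ge1$ and no exit moves;
\item $G^{\rm out}$, with sites $x\le N$ and no entry moves.
\end{itemize}
All versions use the same types. They use the same waiting time for a move whenever it is of the same kind (entry, bulk or exit).

The array $G^{\rm in}_{m,n}(1,1)$ is superadditive, and the path count above bounds its mean by $C(n-m)$. By Kingman's theorem \cite{King}, $G^{\rm in}_{0,n}(1,1)/n$ converges almost surely and in mean to a constant. Define
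\begin{equation}\label{cap}
\lambda[a]=\lim_{n\to\infty}\frac1n\,\E\,G^{\rm in}_{0,n}(1,1),\qquad H[a]=\max(H_*,\lambda[a]).
\end{equation}
By reversal, the corresponding constant for $G^{\rm out}_{0,n}(N,N)$ is $\lambda[b]$. Geometric variables with success probabilities $a_i$ and $a_i'$ can be coupled monotonically, and their mean distance is then $|1/a_i-1/a_i'|$. A path uses each waiting time at most once, so (iv) follows.

For fixed $n$ and large $N$, a path from site $1$ to site $1$ cannot reach an exit move. Then (\ref{var}) gives $nH_N\ge\E G^{\rm in}_{0,n}(1,1)$. The same holds at the exit, and so
\begin{equation}\label{low}
\liminf_{N\to\infty}H_N\ge\max(\lambda[a],\lambda[b]).
\end{equation}

\subsubsection{The bulk}

Let $S_k=l_1+\dots+l_k$, and place the bulk waiting time $w_k(i)$ in column $i+S_{k-1}$ of row $k$. Paths become the usual directed lattice paths. Thus $G^0_{m,n}(x,y)$ is the last passage time between opposite corners of a rectangle with $n-m$ rows and $y-x+S_n-S_m+1$ columns. Let $R(n,j)$ be the last passage time of a rectangle with $n$ rows and $j$ columns.

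We use the following case of \cite[Theorem 2.6]{Emrah}. Let $A_k$ be i.i.d.\ in $(0,1)$, and let $B\in(0,1)$ be a constant. Given the $A_k$, let the weights $W$ be independent, with $P(W\ge r)=(A_kB)^r$ for $r=0,1,\dots$ in row $k$. Then for $u,t>0$, the last passage time of a $\lfloor un\rfloor\times\lfloor tn\rfloor$ rectangle, divided by $n$, converges almost surely to
\[
\inf_{\operatorname{ess\,sup}A<\zeta<1/B}\Big[u\,\E\frac{A}{\zeta-A}+t\,\frac{B\zeta}{1-B\zeta}\Big].
\]
Take $B\in(1-c,1)$, $A_k=(1-q_k)/B$, $W=w-1$ and $s=1/(1-B\zeta)$. Rows with $q_k=1$ have $W=0$ and can be deleted without changing the last passage time of $W$. Adding back one unit for each cell of a path, we obtain
\begin{equation}\label{shape}
\frac1nR(\lfloor un\rfloor,\lfloor tn\rfloor)\longrightarrow\inf_s\,[\,u\varphi(s)+ts\,].
\end{equation}
For $q\equiv1$ this is immediate.

\begin{lemma}\label{L1}
Suppose that along a subsequence $H_N\to H'$, and that the mean slope of $\tau$ between $uN$ and $u'N$ tends to $\sigma$. Then $h(\sigma)\le H'$.
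\end{lemma}

\begin{proof}
Fix $n,j\ge1$ and put $d=S_n+1-j$. This bounded random variable is independent of $U_0$. If $y$ is farther than some $C(n,j)$ from both ends, then $G_{0,n}(y+d,y)$ contains only bulk moves and has the law of $R(n,j)$. Taking means in (\ref{var}) gives
\[
\tau(y)+nH_N\ge\E\,\tau(y+d)+\E R(n,j).
\]
Sum over the admissible $y$ between $uN$ and $u'N$. By (\ref{lip}), the sum of $\tau(y+d)-\tau(y)$ equals $d$ times the increment of $\tau$ over this interval, up to an error bounded in $N$. Dividing by the number of terms and passing to the limit,
\[
nH'\ge(n\bar l+1-j)\,\sigma+\E R(n,j).
\]
Now take $j=\lfloor tn\rfloor$ and $n\to\infty$. Fatou's lemma and (\ref{shape}) give
\[
H'-\bar l\sigma\ge\inf_s\,[\varphi(s)+ts]-t\sigma\qquad\text{for all }t>0 .
\]
The function $\varphi$ is convex, nonincreasing and lower semicontinuous. By Legendre duality, the supremum of the right side over $t>0$ is $\varphi(\sigma)$.
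\end{proof}

Such subsequences always exist, by (\ref{lip}). Hence $\liminf H_N\ge H_*$, and together with (\ref{low}) we get $\liminf H_N\ge H$.

\subsubsection{Long paths}

Let $\mathcal L=\{1,\dots,L\}$ and $\mathcal R=\{N-L+1,\dots,N\}$. Row $k$ of a path can contain an entry move only if $x_{k-1}\in\mathcal L$. It can contain an exit move only if $x_k\in\mathcal R$. Below, $o_P(N)$ denotes an error that is uniform in all the paths, levels and sites concerned, and whose ratio to $N$ tends to $0$ in probability.

\begin{lemma}\label{L2}
Fix an integer $K$ and a number $s$ with $h(s)<\infty$. Let $0\le m\le m'\le KN$.
\begin{enumerate}
\item[(a)] Every path from site $x$ at level $m$ to site $y$ at level $m'$ has weight at most
\[
(m'-m)\max\{h(s),\Hin,\Hout\}+s(y-x)+o_P(N).
\]
Here $\Hin$ may be omitted if the path avoids $\mathcal L$, and $\Hout$ if it avoids $\mathcal R$.
\item[(b)] If $\Hin>H_*$, then $G_{m,m'}(1,1)\ge(m'-m)\Hin-o_P(N)$. If $\Hout>H_*$, then $G_{m,m'}(N,N)\ge(m'-m)\Hout-o_P(N)$.
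\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for $1\le x,y\le N$,
\begin{equation}\label{b0}
G^0_{m,m'}(x,y)\le(m'-m)h(s)+s(y-x)+o_P(N).
\end{equation}
All the rectangles involved lie in a box of side $CN$. Enlarge each of them to a rectangle with corners on a grid of mesh $\eta N$. This adds $O(\eta N)$ rows and columns and can only increase the passage time. The number of grid rectangles is bounded, so (\ref{shape}) applies to all of them at once. Moreover $S_m=\bar lm+o_P(N)$. Letting $N\to\infty$ and then $\eta\to0$ gives (\ref{b0}).

Next, for $x,y\in\mathcal L$,
\begin{equation}\label{b1}
G^{\rm in}_{m,m'}(x,y)\le(m'-m)\Hin+o_P(N).
\end{equation}
Indeed, any such path extends to a path from site $1$ to site $1$ between grid levels $m_1\le m-1$ and $m_2\ge m'+L$. Kingman's theorem applies to the boundedly many pairs $(m_1,m_2)$, and we again let $\eta\to0$. By reversal, (\ref{b1}) also holds for $G^{\rm out}$ and $\Hout$ when $x,y\in\mathcal R$. Finally, the largest waiting time in these rows of the chain is $o_P(N)$, since there are $O(N^2)$ of them and they have exponential tails.

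Now take a path of the chain. Group its successive visits to $\mathcal L\cup\mathcal R$ into maximal runs of visits to the same set. Cut the path at the first and the last visit of each run. Going from $\mathcal R$ to $\mathcal L$ takes at least $(N-2L)/L$ rows, so the number of pieces is bounded independently of $N$. There are three kinds of piece.
\begin{itemize}
\item A piece spanning a run in $\mathcal L$ avoids $\mathcal R$ and so has no exit move. It obeys (\ref{b1}), and its displacement is less than $L$.
\item A piece spanning a run in $\mathcal R$ obeys the reversed bound.
\item Any other piece avoids both sets at its interior levels. It can have entry moves only in its first row and exit moves only in its last. Replacing these at most $2L$ waiting times by bulk ones lowers its weight by at most $o_P(N)$, so it obeys (\ref{b0}).
\end{itemize}
Adding the bounds proves (a).

For (b), note that $\Hin=\lambda[a]$. Choose a block length $j$ with $\E G^{\rm in}_{0,j}(1,1)\ge j(\Hin-\eta)$. For large $N$, $G(1,1)$ and $G^{\rm in}(1,1)$ agree on each block of $j$ rows. By superadditivity, $G_{m,m'}(1,1)$ is at least the sum of their values over the blocks $(ij,(i+1)j]$ contained in $(m,m']$. These values are i.i.d. The strong law of large numbers, followed by $\eta\to0$, gives the first claim. Reversal gives the second.
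\end{proof}

\subsubsection{The three phases}

Put $n=KN$.

\emph{Current.} Lemma \ref{L2}(a) with $s=s_*$ gives $\Gamma_{0,n}\le nH+s_*N+o_P(N)$. By (\ref{mom}), $\Gamma_{0,n}/N$ is uniformly integrable. So (\ref{HG}) yields $\limsup H_N\le H+s_*/K$. Letting $K\to\infty$ and using the lower bound above, we obtain $H_N\to H$. This is (ii).

By Lemma \ref{L1}, every limiting slope of $\tau$, on every macroscopic interval, now lies in $[s_-,s_+]$, where $s_\pm=s_\pm(H)$. In view of (\ref{dens}), this proves (iii) when $\Hin=\Hout$. For the other two cases it suffices to show
\begin{equation}\label{goal}
\limsup\frac{\tau(N)}N\le s_-\ \ \text{(LD)},\qquad\liminf\frac{\tau(N)}N\ge s_+\ \ \text{(HD)}.
\end{equation}
Indeed, the overall slope is the weighted average of the slopes on the three intervals cut out by $uN$ and $u'N$. It can be extreme only if each of them is.

In both cases $H>H_*$. Fix $s\in(s_-,s_+)$, so that $h(s)<H$, and put
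\[
\gamma=H-\max\{h(s),\min(\Hin,\Hout)\}>0 .
\]

\emph{Low density.} Here $H=\Hin$. Take a path from level $0$ that attains the maximum in (\ref{var}) for $U_n(N)$. We apply Lemma \ref{L2} with $K+1$ in place of $K$.

If the path visits $\mathcal L$ at some level $m$, then $U_m(x_m)\le U_{m+L}(1)$ by (\ref{mono}). Hence
\begin{align*}
U_n(N)&\le U_{m+L}(1)+(n-m)H+sN+o_P(N),\\
U_{n+L}(1)&\ge U_{m+L}(1)+(n-m)H-o_P(N).
\end{align*}
If it avoids $\mathcal L$, then
\begin{align*}
U_n(N)&\le U_0(N)+n(H-\gamma)+sN+o_P(N),\\
U_{n+L}(1)&\ge U_0(1)+nH-o_P(N).
\end{align*}
In either case
\[
U_n(N)-U_{n+L}(1)\le sN+\big(V_0(N)-\gamma n\big)^++o_P(N).
\]
The left side has mean $\tau(N)-LH_N$. It is at most $V_n(N)$, so by (\ref{V2}) the error term contributes only $o(N)$ to this mean. Also $\E(V_0(N)-\gamma n)^+\le\E V_0(N)^2/(\gamma n)\le CN/(\gamma K)$. Thus $\limsup\tau(N)/N\le s+C/(\gamma K)$. Let $K\to\infty$ and then $s\downarrow s_-$.

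\emph{High density.} Here $H=\Hout$. Choose $K\ge s/\gamma$, and take a path from level $0$ that attains the maximum for $U_n(1)$. By Lemma \ref{L2}(b),
\[
U_n(N)\ge U_m(N)+(n-m)H-o_P(N)\qquad\text{for all }0\le m\le n .
\]
If the path visits $\mathcal R$ at level $m$, then
\[
U_n(1)\le U_m(N)+(n-m)H-s(N-L)+o_P(N).
\]
If it avoids $\mathcal R$, then
\[
U_n(1)\le U_0(N)+nH-\gamma n+o_P(N).
\]
In either case $V_n(N)\ge sN-o_P(N)$. Since $V_n(N)\ge0$, it follows that $\liminf\tau(N)/N\ge s$. Let $s\uparrow s_+$.

This proves (\ref{goal}) and completes the proof of Theorem \ref{T1}. \qed

\subsection{Proof of Theorem \ref{T2}}

\emph{Part (a).} Every path counted in $G^{\rm in}_{0,n}(1,1)$ collects exactly $\sum_{k\le n}(l_k+1)$ waiting times. When $q\equiv1$, all bulk waiting times take the smallest possible value $1$. The path $x_k\equiv1$ collects every entry move and is therefore optimal. Hence $\lambda[a]=1+\E\sum_i1/a_i$, which is at least $1+\bar l=H_*$. This also proves (c) when $q\equiv1$.

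Assume from now on that $q\not\equiv1$. Define the rules
\[
a^s=\Big(\frac{qs-1}{s-1},q,\dots,q\Big)\ \ (s>1/c),\qquad b^s=\Big(\frac1s,\dots,\frac1s\Big)\ \ (s\ge1).
\]
The next lemma adapts the Burke property of last passage percolation \cite{BCS,Emrah} to the open chain.

\begin{lemma}\label{L3}
For $s>1/c$, the chain with entry rule $a^s$ and exit rule $b^s$ has $H_N=h(s)$ for every $N$.
\end{lemma}

\begin{proof}
Condition on the type of vehicle $1$, and put $z=1-1/s$ and $z'=(1-q)/z<1$. Write ${\rm Geo}(z)$ for the geometric law on $\{1,2,\dots\}$ with failure probability $z$. Let $X\sim{\rm Geo}(z)$, $Y\sim{\rm Geo}(z')$ and $w\sim{\rm Geo}(zz')$ be independent. Then $\min(X,Y)$ has the law of $w$ and is independent of $X-Y$. Therefore
\begin{equation}\label{burke}
\big(w+(X-Y)^+,\ w+(Y-X)^+\big)\ \text{ has the same law as }\ (X,Y).
\end{equation}

Suppose that the increments $X_i=U_0(i)-U_0(i-1)$ are i.i.d.\ ${\rm Geo}(z)$. Put $Y_i=T_1(i)-U_0(i)$ and $X_i'=T_1(i)-T_1(i-1)$. The rule $a^s$ makes $Y_1=w_1(1)$ a ${\rm Geo}(z')$ variable. For $2\le i\le N$ we have $w_1(i)\sim{\rm Geo}(zz')$, and (\ref{rec}) reads
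\[
X_i'=w_1(i)+(X_i-Y_{i-1})^+,\qquad Y_i=w_1(i)+(Y_{i-1}-X_i)^+ .
\]
By (\ref{burke}) and induction on $i$, the variables $X_2',\dots,X_N'$ are i.i.d.\ ${\rm Geo}(z)$. For $i>N$, the rule $b^s$ makes the $X_i'=w_1(i)$ further independent ${\rm Geo}(z)$ variables. The increments of $U_1$ are $X'_{x+l_1}$ for $2\le x\le N$, so they are again i.i.d.\ ${\rm Geo}(z)$, whatever the type. This product law is therefore the stationary one, and
\[
H_N=\E\big[Y_1+X_2'+\dots+X'_{l_1+1}\big]=\varphi(s)+\bar ls .\qedhere
\]
\end{proof}

Lemma \ref{L3} and Theorem \ref{T1}(ii) give
\begin{equation}\label{max}
\max\big(H[a^s],H[b^s]\big)=h(s)\qquad(s>1/c).
\end{equation}
By Theorem \ref{T1}(iv), $H[a^s]$ is nonincreasing in $s$ and $H[b^s]$ is nondecreasing.

\emph{Part (c).} Let $s>s_*$ and choose $s'\in(s_*,s)$. Then $H[a^s]\le H[a^{s'}]\le h(s')<h(s)$, so (\ref{max}) forces $H[b^s]=h(s)$. For $1\le s\le s_*$ we have $H_*\le H[b^s]\le h(s')$ for every $s'>s_*$, and so $H[b^s]=H_*$. Since $b^{1/\alpha}$ is the gate with probability $\alpha$, this is (c).

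\emph{Part (b).} For constant $q<1$, the equation $h'(s)=0$ gives $qs_*-1=\sqrt{(1-q)/\bar l}$, and hence the stated value of $H_*$. The rule $a^s$ is the single wait with $\alpha=1/\varphi(s)$, that is, with $s=(1-\alpha)/(q-\alpha)$. The range $1/q<s<s_*$ corresponds to $0<\alpha<\alpha_1$. There $H[b^s]=H_*<h(s)$, so (\ref{max}) gives $H[a^s]=h(s)=1/\alpha+\bar ls$. For $\alpha\ge\alpha_1$, monotonicity and the limit $s\uparrow s_*$ give $H[a]=H_*$. \qed

\subsection{Random sequential dynamics}

Suppose that the moves occur in continuous time, with rates in $[\delta,1/\delta]$. The waiting times are then exponential. The bound (\ref{mom}), Doeblin's condition and the monotone coupling hold as before. The geometric law was used in only two other places.
\begin{itemize}
\item Equation (\ref{shape}) now follows from the exponential case \cite[Theorem 2.1]{Emrah}, with $\varphi(s)=\E[s/(qs-1)]$.
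\item Identity (\ref{burke}) holds for exponential variables $X,Y,w$ with rates $1/s$, $q-1/s$ and $q$. The first entry of $a^s$ becomes $q-1/s$, and $b^s$ is defined for all $s>0$.
\end{itemize}
With these substitutions the proofs are unchanged. Theorem \ref{T1} holds with the new $\varphi$. The gate has $H[a]=\bar l/\alpha+\E[1/(q-\alpha)]$ for $\alpha<1/s_*$. For constant $q$, the single wait has $H[a]=1/\alpha+\bar l/(q-\alpha)$ for $\alpha<q/(1+\sqrt{\bar l})$. Above these thresholds $H[a]=H_*$. The single wait formula is that of \cite{LC,SZL}, with the common length replaced by the mean length.

\section{Conclusion}

We have derived the phase diagram of the open exclusion model for vehicles of random lengths and random hopping probabilities. For every boundary rule, the current is set by the more restrictive end of the chain. The bulk density is $\rho_-$, $\rho_+$ or $\rho_*$, according to whether the entry, the exit or the bulk limits the flow. The first order line can end only at maximal current. In particular, the mixture of cars and trucks studied in \cite{EJB} has a strictly positive density jump for all $\alpha<1$. The currents and densities are explicit for deterministic hopping with any rule, for a common hopping probability with a single wait, and for any mixture with gates.

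Three questions are not settled here. We have not determined the density profile on the first order line itself. For other boundary rules with stochastic hopping, the capacity is given only by the limit (\ref{cap}). The two-entry geometry of \cite{EJB} is not covered, because there the composition of the traffic depends on the state of the road.

\end{document}
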